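\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Well-filterifications by convergence]
{Well-filterifications of $T_0$ spaces by convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Wu, Xi, Xu and Zhao that every $T_0$ space has a well-filterification. It rests on an analogue of the ultrafilter criterion for compactness: a $T_0$ space is well-filtered if and only if every filtered family of nonempty compact sets that decides all open sets has a strong limit. The proof uses no sober spaces, irreducible sets or Rudin's Lemma. The same criterion shows at once that products of well-filtered spaces are well-filtered.
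\end{abstract}

\maketitle

Wu, Xi, Xu and Zhao \cite{WXXZ} proved that the well-filtered spaces form a reflective subcategory of the $T_0$ spaces, by checking the conditions of Keimel and Lawson \cite{KL} on subspaces of sober spaces. Shen, Xi, Xu and Zhao \cite{SXXZ} then built the reflection by transfinite induction. The simplest earlier proof we know is that of Xu, Shen, Xi and Zhao \cite{XSXZ} (see also \cite{blog}\cite{Xu}), who obtain the reflection as the hyperspace of the closed well-filtered determined sets, or WD sets. All three proofs work with the minimal closed sets, now called Rudin sets, supplied by the topological Rudin Lemma of Heckmann and Keimel \cite{HK}. The hyperspace proof goes on to show that Rudin sets are WD sets, that WD sets are irreducible (by means of the sobrification), and that WD sets of the hyperspace come from WD sets of the original space.

The proof below needs neither Rudin's Lemma nor these three results. We enlarge a filtered family of compact sets just as one enlarges a filter to an ultrafilter, and so turn well-filteredness into the existence of certain limits. The families obtained are preserved by continuous mappings directly from their definition. We then build the reflection from families of open sets, on which no filter or primeness condition has to be checked, and write down the required limits by a formula. Apart from elementary properties of compact sets, the only result assumed is Zorn's Lemma, which is used once. The ideas taken from earlier work are identified in Remarks \ref{models} and \ref{sources}.

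\section{Strong limits}

We write $\Op(Z)$ for the topology of a space $Z$. Compact sets need not be Hausdorff. For $A\subseteq Z$, let $\sat(A)$ be the intersection of the open sets containing $A$, and call $A$ {\sl saturated} when $A=\sat(A)$. The sets $A$ and $\sat(A)$ lie in the same open sets. Hence $\sat(A)$ is saturated, and it is compact if $A$ is.

A family $\B$ of subsets of $Z$ is {\sl filtered} if it is nonempty and the intersection of any two members contains a member. We say that $\B$ is {\sl eventually in} a set $A$ if $A$ contains a member of $\B$.

\begin{dfn}
A space is {\sl well-filtered} if it is $T_0$ and each filtered family $\K$ of compact saturated sets is eventually in every open set that contains $\bigcap\K$.
\end{dfn}

The following families will play the part of ultrafilters. Their members are not required to be saturated.

\begin{dfn}
A {\sl decisive family} in a space $Z$ is a filtered family $\B$ of nonempty compact sets such that, for each $U\in\Op(Z)$, the family $\B$ is eventually in $U$ or eventually in $Z-U$. A point $z\in Z$ is a {\sl strong limit} of $\B$ if, for every $U\in\Op(Z)$,
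\begin{equation}\label{limit}
z\in U\iff \B\text{ is eventually in }U.
\end{equation}
\end{dfn}

\begin{rmk}\label{images}
Let $f:Z\lra Y$ be continuous, let $\B$ be a decisive family in $Z$, and put $f(\B)=\{f(B):B\in\B\}$. This is a filtered family of nonempty compact sets, and it is eventually in $A\subseteq Y$ exactly when $\B$ is eventually in $f^{-1}(A)$. So $f(\B)$ is decisive in $Y$.
\end{rmk}

\begin{rmk}\label{models}
Our model is the classical ultrafilter proof of Tychonoff's theorem. Limits of the above kind are also well known: they are limits in the Skula topology, which is generated by the open and the closed sets. S\"underhauf \cite{Sun} characterized sobriety by strong convergence of nets.
\end{rmk}

\section{Construction of the well-filterification}

We first express well-filteredness in terms of strong limits.

\begin{lem}\label{unions}
Let $\B$ be a decisive family in a space $Z$.

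(1) If $\B$ is eventually in a union of open sets, then it is eventually in one of them.

(2) If a point $z$ satisfies \eqref{limit} for all $U$ in a subbase of $Z$, then $z$ is a strong limit of $\B$.
\end{lem}

\begin{proof}
(1) By compactness, some $B\in\B$ is covered by finitely many of the open sets, say $U_1,\dots,U_n$. If $\B$ were eventually in none of them, it would be eventually in each $Z-U_k$. Being filtered, it would then have a member inside $B-(U_1\cup\dots\cup U_n)=\emptyset$, which is impossible.

(2) The collection of open sets satisfying \eqref{limit} contains $Z$. It is closed under finite intersections because $\B$ is filtered, and under arbitrary unions by (1).
\end{proof}

\begin{lem}\label{criterion}
A $T_0$ space $Z$ is well-filtered if and only if every decisive family in $Z$ has a strong limit.
\end{lem}

\begin{proof}
Suppose that $Z$ is well-filtered and $\B$ is decisive. Let $G$ be the union of all open sets containing no member of $\B$. By Lemma \ref{unions}(1), $G$ contains no member of $\B$. Well-filteredness, applied to $\{\sat(B):B\in\B\}$, therefore gives a point
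$$z\in\Big(\bigcap_{B\in\B}\sat(B)\Big)-G.$$
Let $U$ be open. If $U$ contains some $B\in\B$, then $z\in\sat(B)\subseteq U$. Otherwise $U\subseteq G$, so $z\notin U$. Thus $z$ is a strong limit of $\B$.

Conversely, suppose that every decisive family has a strong limit. Let $\K$ be a filtered family of compact saturated sets and $U$ an open set containing no member of $\K$. We must find a point of $\bigcap\K$ outside $U$.

The sets $K-U$ $(K\in\K)$ form a filtered family of nonempty compact sets. The union of a nonempty chain of such families is again one, so by Zorn's Lemma this family lies in a maximal filtered family $\B$ of nonempty compact sets. If an open set $V$ contains no member of $\B$, then
$$\B\cup\{B-V:B\in\B\}$$
is also a filtered family of nonempty compact sets. It equals $\B$ by maximality, so $\B$ is eventually in $Z-V$. Hence $\B$ is decisive and has a strong limit $z$.

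Since $\B$ is eventually in $Z-U$, it is not eventually in $U$, and so $z\notin U$. For $K\in\K$, every open set containing $K$ contains the member $K-U$ of $\B$, and hence contains $z$. Therefore $z\in\sat(K)=K$.
\end{proof}

Now fix a space $X$. Let $p$ be any subset of $\Op(X)$ and $f:X\lra Y$ a continuous mapping into a $T_0$ space. Call a point $y\in Y$ the {\sl value of $f$ at $p$} if, for every $V\in\Op(Y)$,
\begin{equation}\label{value}
y\in V\iff f^{-1}(V)\in p.
\end{equation}
There is at most one such point, since $Y$ is $T_0$.

Let $W(X)$ consist of those $p\subseteq\Op(X)$ at which every continuous mapping from $X$ to a well-filtered space has a value. It is a subset of the power set of $\Op(X)$, so no question of size arises. Give it the topology with subbase
$$U^*=\{p\in W(X):U\in p\}\qquad(U\in\Op(X)).$$
Distinct elements of $W(X)$ are distinguished by some $U^*$, so $W(X)$ is $T_0$.

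For a continuous mapping $f$ from $X$ to a well-filtered space $Y$, let $\hat f(p)$ be the value of $f$ at $p\in W(X)$. Then \eqref{value} reads
\begin{equation}\label{preimage}
\hat f^{-1}(V)=\big(f^{-1}(V)\big)^*\qquad(V\in\Op(Y)),
\end{equation}
so $\hat f:W(X)\lra Y$ is continuous.

\begin{lem}\label{W}
The space $W(X)$ is well-filtered.
\end{lem}

\begin{proof}
Given a decisive family $\B$ in $W(X)$, put
$$p=\{U\in\Op(X):\B\text{ is eventually in }U^*\}.$$
Let $f:X\lra Y$ be continuous, with $Y$ well-filtered. The family $\hat f(\B)$ is decisive by Remark \ref{images}, so it has a strong limit $y$ by Lemma \ref{criterion}. Using \eqref{preimage}, we obtain for every $V\in\Op(Y)$
$$y\in V\iff\B\text{ is eventually in }\hat f^{-1}(V)\iff f^{-1}(V)\in p.$$
Thus $f$ has a value at $p$. As $f$ was arbitrary, $p\in W(X)$.

By its definition, $p$ lies in $U^*$ exactly when $\B$ is eventually in $U^*$. So $p$ is a strong limit of $\B$ by Lemma \ref{unions}(2), and Lemma \ref{criterion} shows that $W(X)$ is well-filtered.
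\end{proof}

We can now deduce the main theorem of \cite{WXXZ}.

\begin{thm}\label{main}
Let $X$ be a $T_0$ space. The formula
$$\eta_X(x)=\{U\in\Op(X):x\in U\}$$
defines a continuous mapping of $X$ into the well-filtered space $W(X)$. If $Y$ is well-filtered and $f:X\lra Y$ is continuous, then exactly one continuous mapping $g:W(X)\lra Y$ satisfies $g\circ\eta_X=f$, namely $g=\hat f$.
\end{thm}

\begin{proof}
Every such $f$ has the value $f(x)$ at $\eta_X(x)$. Hence $\eta_X(x)\in W(X)$ and $\hat f\circ\eta_X=f$. The mapping $\eta_X$ is continuous because $\eta_X^{-1}(U^*)=U$.

For uniqueness, let $p\in W(X)$. By Lemma \ref{W}, $\eta_X$ is itself a continuous mapping from $X$ to a well-filtered space, so it has a value $q$ at $p$. Taking $V=U^*$ in \eqref{value} shows that $U\in q$ if and only if $U\in p$. Thus the value of $\eta_X$ at $p$ is $p$. If now $g$ is continuous and $g\circ\eta_X=f$, then for every $V\in\Op(Y)$,
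$$p\in g^{-1}(V)\iff\eta_X^{-1}\big(g^{-1}(V)\big)\in p\iff f^{-1}(V)\in p.$$
So $g(p)$ is the value of $f$ at $p$, that is, $g(p)=\hat f(p)$.
\end{proof}

\begin{cor}
The inclusion of the category of well-filtered spaces into that of $T_0$ spaces has a left adjoint, given on objects by $X\mapsto W(X)$.
\end{cor}

\begin{rmk}
The proof did not use the $T_0$ axiom for $X$, so Theorem \ref{main} holds for every topological space. When $X$ is $T_0$, the mapping $\eta_X$ is injective, and the equation $\eta_X^{-1}(U^*)=U$ makes it an embedding.
\end{rmk}

\begin{rmk}\label{sources}
(1) The idea of selecting the points of the reflection by testing them against all mappings into well-filtered spaces is due to Xu, Shen, Xi and Zhao \cite{XSXZ}. They test closed sets $A$, and their condition $\cl(f(A))=\cl(\{y\})$ is \eqref{value} for $p=\{U\in\Op(X):U\cap A\neq\emptyset\}$. A version of \eqref{value}, with a Scott open filter for $p$ and a compact saturated set in place of $y$, appears in He's intrinsic description of WD sets \cite{He}. The uniqueness argument in Theorem \ref{main} adapts the standard proof that a limit of the identity functor is an initial object \cite[Chapter X]{ML}.

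(2) The closest earlier result to Lemma \ref{criterion} is that a $T_0$ space is well-filtered if and only if each closed Rudin set is the closure of a point \cite{SXXZ}\cite{XSXZ}. Here a closed Rudin set is one that is minimal among the closed sets meeting all members of some filtered family of nonempty compact saturated sets. For a decisive family, the set $Z-G$ in the proof of Lemma \ref{criterion} is such a set. The advantage of keeping the family itself is that no minimality has to be established or carried along a mapping. Remark \ref{images} takes the place of the lemma on continuous images of Rudin sets.
\end{rmk}

\section{Products of well-filtered spaces}

The second result of \cite{WXXZ} is that well-filteredness is preserved by binary products. It was extended to arbitrary products in \cite{SXXZ} (see also \cite{XSXZ}). With Lemma \ref{criterion}, the general case is proved in the same way as Tychonoff's theorem.

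\begin{prop}
For any family $\{X_i\}_{i\in I}$ of well-filtered spaces, $\prod_{i\in I}X_i$ is well-filtered.
\end{prop}

\begin{proof}
The product is $T_0$. Let $\B$ be a decisive family in it, and let $\pi_i$ be the projections. By Remark \ref{images} and Lemma \ref{criterion}, each $\pi_i(\B)$ has a strong limit $x_i$. The point $(x_i)_{i\in I}$ then satisfies \eqref{limit} for all the subbasic open sets $\pi_i^{-1}(V)$, where $V\in\Op(X_i)$. It is a strong limit of $\B$ by Lemma \ref{unions}(2), so the product is well-filtered by Lemma \ref{criterion}.
\end{proof}

\end{document}
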